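\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vol}{\boldsymbol{\epsilon}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}

\title{\large\bf Classification of generalized Komar currents\\ for Killing vectors at all derivative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify the identically conserved currents built from a metric and a Killing vector $\xi^\mu$. The dimension, the signature, the number of derivatives and the degree of non-linearity are arbitrary, and the coefficients may be any smooth functions of $\xi^2$. In even dimensions every such current has the form $L\xi^\mu+\nabla_\nu Q^{\mu\nu}$. In odd dimensions there is exactly one further family, which comes from the equivariant Pontryagin forms. The scalar $L$ and the potential $Q^{\mu\nu}$ are local, covariant, and smooth on horizons and at the zeros of $\xi^\mu$. In $n$ dimensions they have the same algebraic form as the current up to $3n-4$ derivatives, and examples show that this can fail at higher order. We also determine when $L\xi^\mu$ is itself the divergence of a potential, and we classify the equivariantly closed forms built from the same fields.
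\end{abstract}

\section{Introduction}

A Killing vector $\xi^\mu$ gives rise to currents whose conservation does not depend on any field equation. The best known is the Komar current \cite{Komar}, whose potential $\nabla^\mu\xi^\nu$ measures mass and angular momentum. The Komar integral has to be modified in the presence of a cosmological constant or of higher curvature terms, and many other currents have accordingly been studied; see for example \cite{IyerWald,Kastor,Feng,Ortin}. Two constructions are always available. One can take the divergence of an antisymmetric tensor, or multiply $\xi^\mu$ by a scalar that is constant along its orbits \cite{LSV}.

Peng and Zou \cite{PengZou} asked for the most general conserved current when linearity in $\xi^\mu$ is given up. They found it for parity-even currents with at most two derivatives, and they constructed families of higher order. Linear currents of orders four and six, generated by $\Box$, $d$ and the codifferential, were later analyzed and applied to anti-de Sitter black holes in \cite{PZL}. These works proceed from an ansatz at each order. They leave open what the general current is beyond order two.

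Completeness theorems are known in neighbouring settings. They concern forms that are closed for unconstrained fields \cite{Wald}, invariants of a metric alone \cite{Gilkey,Anderson,Navarro}, and conservation laws of the Einstein--Yang--Mills equations \cite{BBH2}. When $\xi^\mu$ is timelike, Kaluza--Klein reduction makes the fields unconstrained, and this was used by Jensen, Loganayagam and Yarom \cite{JLY} to enumerate the Chern--Simons terms of stationary backgrounds. The reduction divides by $\xi^2$, however. It gives no control on horizons, ergosurfaces and rotation axes, which Komar integrals usually meet.

Here we solve the problem at all orders, with these loci included. The answer is
\be
J^\mu=L\xi^\mu+\nabla_\nu Q^{\mu\nu}+J_P^\mu\,, \label{main}
\ee
where $J_P^\mu$ exists only in odd dimensions. It is dual to a component of an equivariant characteristic form of Bott, Berline and Vergne \cite{Bott,BV}. These forms are classical, and Ferreiro P\'erez \cite{FP} related them to the conserved current of the Cotton tensor in three dimensions. What we prove is that the list (\ref{main}) is complete and that its last term cannot be absorbed into the other two. We also extend Gilkey's characterization of topological densities \cite{Gilkey} to a metric with a Killing vector.

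The paper is organized as follows. Section \ref{two} states and proves the classification. Section \ref{three} gives two extensions and several examples, and section \ref{four} contains our conclusions. Appendices \ref{appA} and \ref{appB} prove the algebraic facts that are used, and appendix \ref{appC} collects the results in a table.

\section{Conserved currents associated to a Killing vector}\label{two}

After fixing the class of currents, we split each current according to its behaviour under a constant rescaling of the metric. The scale-invariant part and the remainder need different arguments.

\subsection{The class of currents and the main theorem}

Manifolds are connected and oriented, of dimension $n\geq2$, with a metric of fixed signature and volume form $\vol$. A \emph{Killing pair} $(g,\xi)$ is a metric together with a Killing vector that is not identically zero. An arbitrary vector field is denoted by $V^\mu$. As in \cite{PengZou} we put
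\be
\Phi_{\mu\nu}=2\nabla_{(\mu}V_{\nu)}\,,\qquad
\Psi_{\mu\nu}=2\nabla_{[\mu}V_{\nu]}\,,\qquad
2\nabla_{[\mu}\nabla_{\nu]}V_\rho=R_{\mu\nu\rho\sigma}V^\sigma\,.
\ee

A \emph{monomial} is a product of the metric, its inverse, $\vol$, the Riemann tensor, $V^\mu$ and their covariant derivatives, with any contractions and (anti)symmetrizations. Its \emph{order} $m$ is the number of derivatives, the Riemann tensor counting as two. Its \emph{degree} $k$ is the number of factors of $V$, differentiated or not. Its \emph{excess} is $e=m-k$. We use three classes of tensors.
\begin{itemize}
\item A \emph{polynomial} tensor is a finite sum of monomials with constant coefficients.
\item An \emph{admissible} tensor is a finite sum of monomials with coefficients $f(V^2)$, where $f\in C^\infty(\mathbb R)$. This is the type of expression considered in \cite{PengZou}, with the bound on the order removed.
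\item A tensor $T$, given on the set $\xi\neq0$ of every Killing pair, is \emph{regular} if there are an integer $s\geq0$ and an admissible tensor $A$, called a numerator, such that on all Killing pairs
\be
\xi^{\mu_1}\cdots\xi^{\mu_s}\,T=A^{\mu_1\cdots\mu_s}\,. \label{reg}
\ee
The order of $T$ is that of $A$. For polynomial $A$, the excess of $T$ is that of $A$ plus $s$.
\end{itemize}
No contraction is taken in Eq.~(\ref{reg}), so that $1/\xi^2$, for instance, is not regular. A regular tensor is local and covariant, and by Lemma \ref{smooth} it is smooth on the whole manifold. Covariance gives $\Lie_\xi T=0$. In particular, $di_\xi=-i_\xi d$ on regular forms, and
\be
d_\xi=d-i_\xi
\ee
squares to zero on them.

Let $\cI$ be the algebra of $SO(\eta)$-invariant polynomials on the Lie algebra $\mathfrak{so}(\eta)$, where $\eta$ is the flat metric. Put $F_{\mu\nu}=\nabla_\mu\xi_\nu$ and $\bR_{\mu\nu}=\frac12R_{\mu\nu\rho\sigma}dx^\rho\wedge dx^\sigma$. The identity $\nabla_\mu\nabla_\nu\xi_\rho=R_{\rho\nu\mu\sigma}\xi^\sigma$ says that $DF=i_\xi\bR$, where $D$ is the covariant exterior derivative. Together with $D\bR=0$ it yields the familiar relation \cite{Bott,BV}
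\be
d_\xi P(\bR+F)=0\,,\qquad P\in\cI\,. \label{char}
\ee
We write $P_{[p]}$ for the $p$-form part of $P(\bR+F)$. It vanishes for odd $p$. By Eq.~(\ref{char}), $dP_{[n-1]}=i_\xi P_{[n+1]}=0$. Hence the current $J_P$ defined by $i_{J_P}\vol=P_{[n-1]}$ is conserved. Terms of $P$ of degree less than $(n-1)/2$ do not contribute to it.

\begin{theorem}\label{thm1}
Let $J^\mu$ be an admissible current that is conserved on every Killing pair. Then, on every Killing pair,
\[
J^\mu=L\xi^\mu+\nabla_\nu Q^{\mu\nu}+J_P^\mu
\]
for a regular scalar $L$, a regular antisymmetric tensor $Q^{\mu\nu}$ and some $P\in\cI$. Conversely, every current of this form is conserved. Moreover:
\begin{enumerate}
\item[(i)] If $n$ is even, $J_P=0$. If $n$ is odd and $P$ is taken without terms of degree less than $(n-1)/2$, then $P$ is uniquely determined by $J$.
\item[(ii)] If $J$ has order at most $m$, then $L$ and $Q$ can be taken of orders at most $m$ and $m-1$. They can be taken admissible if $m\leq3n-4$, and polynomial if $J$ is polynomial of excess at most $3n-4$.
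\item[(iii)] For $p\leq n-2$, an admissible $p$-form that is closed on every Killing pair is the sum of $d\beta$, with $\beta$ regular, and a polynomial in the ordinary Pontryagin forms.
\end{enumerate}
\end{theorem}

The converse is clear from $\Lie_\xi L=0$. For the rest we pass to the closed $(n-1)$-form $\alpha=i_J\vol$, for which the claim reads
\be
\alpha=i_\xi(L\vol)+d\beta+P_{[n-1]}\,. \label{mainform}
\ee
Throughout, forms of negative form degree are zero.

\subsection{Currents that are not scale invariant}\label{ss22}

Under $g\to c^2g$, with $V^\mu$ fixed, a monomial $p$-form is multiplied by $c^w$. We call $w=p-e$ its \emph{weight}. The scalar $V^2$ has weight two. Applying Taylor's formula to the coefficients, we can split any admissible form as
\be
\alpha=\sum_{w\leq0}\alpha^{(w)}+\alpha^+\,,\qquad \alpha^+=\sum_af_a(V^2)M_a\,. \label{split}
\ee
Here both sums are finite, $\alpha^{(w)}$ is polynomial of weight $w$, and each monomial $M_a$ has a weight $w_a>0$. A regular form is split by splitting its numerator. Now $(c^2g,\xi)$ is a Killing pair whenever $(g,\xi)$ is, and $\alpha(c^2g)=\sum_{w\leq0}c^w\alpha^{(w)}+O(c)$ as $c\to0$. Consequently, a linear relation involving $d$ and $i_\xi$ that holds on all Killing pairs holds for each piece separately.

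Let $\cW\alpha=\partial_c\alpha(c^2g)|_{c=1}$, and define the admissible form
\be
\tilde\alpha=\sum_{w<0}\frac{\alpha^{(w)}}{w}+\int_0^1\alpha^+(c^2g)\frac{dc}{c}
=\sum_{w<0}\frac{\alpha^{(w)}}{w}+\sum_aM_a\int_0^1f_a(c^2V^2)\,c^{w_a-1}dc\,.
\ee
The operation $\alpha\mapsto\tilde\alpha$ preserves vanishing on Killing pairs, commutes with $d$, $i_\xi$ and $\cW$, and satisfies
\be
\cW\tilde\alpha=\alpha-\alpha^{(0)}\,. \label{invW}
\ee
It therefore suffices to treat forms $\cW\alpha$ and polynomial forms of weight zero. For the former we make the rescaling local, a device familiar for invariants of a metric alone (compare \cite{Anderson}). In the present case the scale factor has to be constant along $\xi$, and this restriction produces the term $L\xi^\mu$.

\begin{proposition}\label{weyl}
Let $\alpha$ be an admissible $p$-form that is closed on every Killing pair. Then $\cW\alpha=d\beta$ if $p\leq n-2$, and $\cW\alpha=i_\xi(L\vol)+d\beta$ if $p=n-1$, with $L$ and $\beta$ regular.
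\end{proposition}

\begin{proof}
For an arbitrary function $\sigma$, put
\be
\alpha'(\sigma)=\frac{d}{dt}\alpha(e^{2t\sigma}g,\xi)\Big|_{t=0}\,. \label{prime}
\ee
This is a linear differential operator in $\sigma$ with admissible coefficients, and $\alpha'(1)=\cW\alpha$. If $\xi\sigma\equiv\xi^\mu\nabla_\mu\sigma$ vanishes, then $\xi$ is Killing for $e^{2t\sigma}g$, so that $d\alpha'(\sigma)=0$. By Lemma \ref{division} there is an operator $K$ with regular coefficients such that, for all $\sigma$,
\be
d\alpha'(\sigma)=K(\xi\sigma)\,.
\ee

Suppose $p\leq n-2$. Where $\xi\neq0$, every function $\tau$ is locally of the form $\xi\sigma$, whence $dK(\tau)=0$ for all $\tau$. Lemma \ref{wald} gives $K(\tau)=dB(\tau)$, and we set $L=0$.

Suppose $p=n-1$. Integration by parts gives $K(\tau)=\tau L\vol+dB(\tau)$. Since $\xi L=0$, we have $(\xi\sigma)L\vol=d(\sigma L\,i_\xi\vol)$.

In both cases $\alpha'(\sigma)-B(\xi\sigma)-\sigma L\,i_\xi\vol$ has regular coefficients and is closed for all $\sigma$. By Lemma \ref{wald} it equals $d\beta(\sigma)$. Setting $\sigma=1$ finishes the proof.
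\end{proof}

Each step of this construction is homogeneous. The scalar $L$ has the order of $\alpha$, and $\beta$ has order one less. If $\alpha$ is polynomial of excess $e$, then $L$ and $\beta$ have polynomial numerators and excesses $e+1$ and $e-1$.

\subsection{Scale-invariant currents}\label{ss23}

At weight zero the preceding argument says nothing about $\alpha$. This sector contains currents of arbitrarily high order, because each additional factor $\nabla\xi$ leaves the weight unchanged. To treat it we need to know all the relations that the Killing equation imposes.

We introduce an anticommuting symmetric tensor $\theta_{\mu\nu}$, of order one and degree one, and the odd derivation $\kappa$ defined by
\be
\kappa\,\theta_{\mu\nu}=\Phi_{\mu\nu}\,,\qquad \kappa g_{\mu\nu}=0\,,\qquad\kappa V^\mu=0\,,\qquad[\kappa,\nabla_\mu]=0\,.
\ee
It squares to zero and preserves order and degree. It acts on the components of forms, so it commutes with $d$ and $i_V$. A polynomial tensor in $(g,V,\theta)$ has \emph{level} $i$ if each term contains $i$ factors of $\theta$, differentiated or not. The following statement is proved in appendix \ref{appB}.

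\begin{proposition}\label{koszul}
\leavevmode
\begin{enumerate}
\item[(a)] A $\kappa$-closed polynomial tensor of level $i\geq1$ and excess less than $3n+2i$ is $\kappa$-exact.
\item[(b)] A polynomial tensor of level zero and excess less than $3n$ that vanishes on all Killing pairs is $\kappa$-exact.
\item[(c)] A regular tensor with a polynomial numerator and excess less than $3n-2$ is polynomial.
\item[(d)] A regular tensor of order less than $3n-3$ is admissible.
\end{enumerate}
\end{proposition}

Let $\Omega^p_i$ be the space of polynomial $p$-forms of level $i$ and excess $p$. Let $\Omega^p$ be $\Omega^p_0$ modulo the forms that vanish on all Killing pairs. Thus $\Omega^p$ consists of the polynomial $p$-forms of weight zero, evaluated on Killing pairs. All these spaces are graded by the degree $k$.

\begin{lemma}\label{equiv0}
Every $d_\xi$-closed element of $\bigoplus_p\Omega^p$ equals $P(\bR+F)+d_\xi\beta$ with $P\in\cI$ and $\beta\in\bigoplus_p\Omega^p$.
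\end{lemma}

\begin{proof}
We compute the homology of the double complex $(\Omega^p_i,\kappa,i_V)$ in two ways. Taking $\kappa$ first leaves the complex $(\Omega^p,i_\xi)$, by parts (a) and (b) of Proposition \ref{koszul}.

Now take $i_V$ first. The components $V^\mu$ are independent polynomial variables (see appendix \ref{appB}), and $i_V$ is their Koszul differential. Its homology lies at $p=0$ and is obtained by setting the undifferentiated $V^\mu$ to zero. All the other variables have non-negative excess, and those of excess zero are $\Phi$, $\Psi$ and $\theta$. The homology thus consists of the invariant polynomials in these three. Then $\kappa$ cancels $\theta$ against $\Phi$ and leaves the invariant polynomials in $\Psi$.

Comparing the two computations, and using $\Psi=2F$ on Killing pairs, we find that
\be
0\to\Omega^n\xrightarrow{i_\xi}\Omega^{n-1}\xrightarrow{i_\xi}\cdots\xrightarrow{i_\xi}\Omega^0\to\cI\to0 \label{exact}
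\ee
is exact, where the map to $\cI$ sends $P(F)$ to $P$.

Let $d_\xi\alpha=0$. By (\ref{exact}) the $0$-form part of $\alpha$ is $P(F)-i_\xi\beta_1$, and subtracting $P(\bR+F)+d_\xi\beta_1$ removes it. If $\alpha_p$ is the lowest remaining part, then $i_\xi\alpha_p=0$. Hence $\alpha_p=-i_\xi\beta_{p+1}$, and subtracting $d_\xi\beta_{p+1}$ removes it too. The process ends at $p=n$.
\end{proof}

To use this lemma we must complete a closed form to a $d_\xi$-closed one. The next two lemmas do so by adapting the descent method of \cite{BBH1}. We write $\simeq$ for equality up to the divergence of a polynomial vector.

\begin{lemma}\label{var}
Let $\omega$ be a polynomial scalar of level $i\geq1$ and excess $n$ with $\kappa\omega\simeq0$. If $i=1$, assume in addition that its Euler--Lagrange derivative with respect to $\theta$ vanishes on all Killing pairs. Then $\omega\simeq\kappa\omega'$ for some polynomial scalar $\omega'$.
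\end{lemma}

\begin{proof}
We may assume that $\omega$ has a definite degree $k\geq1$. Under the variation $\delta\theta=\vartheta$, $\delta V=v$, write
\be
\delta\omega\simeq\vartheta_{\mu\nu}A^{\mu\nu}+v_\mu B^\mu\,,
\ee
with $A$ symmetric. The tensor $A$ has level $i-1$ and excess $n$, while $B$ has level $i$ and excess $n+1$. If we set $\kappa\vartheta_{\mu\nu}=2\nabla_{(\mu}v_{\nu)}$ and $\kappa v=0$, then $\kappa$ commutes with $\delta$. So $\kappa\omega\simeq0$ gives
\[
0\simeq-\vartheta_{\mu\nu}\,\kappa A^{\mu\nu}+v_\mu\big(\kappa B^\mu-2\nabla_\nu A^{\mu\nu}\big)\,.
\]
Since $\vartheta$ and $v$ are arbitrary, $\kappa A^{\mu\nu}=0$ and $\kappa B^\mu=2\nabla_\nu A^{\mu\nu}$. By Proposition \ref{koszul}(a) for $i\geq2$, or (b) for $i=1$, we have $A^{\mu\nu}=\kappa X^{\mu\nu}$ with $X$ symmetric. Part (a) then gives $B^\mu=2\nabla_\nu X^{\mu\nu}+\kappa Y^\mu$. Finally, by homogeneity,
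\[
k\omega\simeq\theta_{\mu\nu}A^{\mu\nu}+V_\mu B^\mu
\simeq\theta_{\mu\nu}\kappa X^{\mu\nu}-\Phi_{\mu\nu}X^{\mu\nu}+V_\mu\kappa Y^\mu
=\kappa\big(V_\mu Y^\mu-\theta_{\mu\nu}X^{\mu\nu}\big)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{poincare}
For $p\leq n-2$, a closed element of $\Omega^p$ of degree $k\geq1$ belongs to $d\Omega^{p-1}$.
\end{lemma}

\begin{proof}
Choose a representative $a_0\in\Omega^p_0$. Parts (b) and (a) of Proposition \ref{koszul} give successively $a_j\in\Omega^{p+j}_j$, all of degree $k$, with
\be
da_j=\kappa a_{j+1}\,,\qquad 0\leq j<n-p\,. \label{descent}
\ee
The last one is $a_{n-p}=\omega\vol$, where $\omega$ has level $n-p\geq2$ and $\kappa\omega\simeq0$. By Lemma \ref{var}, the relation
\be
a_j=\kappa b_{j+1}+db_j \label{ascent}
\ee
holds for $j=n-p$. If it holds for $j+1$, then Eq.~(\ref{descent}) shows that $a_j-\kappa b_{j+1}$ is closed for unconstrained $(g,V,\theta)$. It is exact by Lemma \ref{wald}, so that Eq.~(\ref{ascent}) holds for $j$. At $j=0$ we obtain $a_0=db_0$ on Killing pairs.
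\end{proof}

Suppose now that $\alpha_p\in\Omega^p$, with $p\leq n-1$, satisfies $i_\xi d\alpha_p=0$. Then $i_\xi\alpha_p$ is closed and has positive degree in $\xi$. Lemma \ref{poincare} gives $i_\xi\alpha_p=d\alpha_{p-2}$, and again $i_\xi d\alpha_{p-2}=0$. Repeating this step, we arrive at
\be
d_\xi(\alpha_p+\alpha_{p-2}+\cdots)=d\alpha_p\,. \label{complete}
\ee

\subsection{Proof of the classification}

Let $\alpha$ be an admissible $p$-form, $p\leq n-1$, that is closed on all Killing pairs. By Eq.~(\ref{invW}), Proposition \ref{weyl} applied to $\tilde\alpha$ puts $\alpha-\alpha^{(0)}$ into the required form. By Eq.~(\ref{complete}), $\alpha^{(0)}$ is the top part of a $d_\xi$-closed form. Lemma \ref{equiv0} then yields
\be
\alpha^{(0)}=P_{[p]}+d\beta_{p-1}-i_\xi\beta_{p+1} \label{zero}
\ee
with polynomial $\beta_{p\pm1}$. For $p=n-1$ this proves Eq.~(\ref{mainform}).

For $p\leq n-2$, the terms of $\alpha^{(0)}$ of positive degree are exact by Lemma \ref{poincare}. The degree zero part of Eq.~(\ref{zero}) shows that the rest is exact up to the $p$-form part of $P(\bR)$. As $p<n$, this is a polynomial in the Pontryagin forms, which proves (iii).

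For (ii), we keep in Eq.~(\ref{zero}) only the orders that occur in $\alpha^{(0)}$. For $\alpha-\alpha^{(0)}$ we combine the count at the end of subsection \ref{ss22} with parts (c) and (d) of Proposition \ref{koszul}.

It remains to prove the uniqueness in (i). Let $n$ be odd, let $P$ have no terms of degree less than $(n-1)/2$, and suppose that $P_{[n-1]}=d\beta_{n-2}-i_\xi\beta_n$ with $\beta_{n-2}$ and $\beta_n$ regular. We may replace these two forms by their weight zero parts. These have excess at most $n$, so they are polynomial by Proposition \ref{koszul}(c). The form
\[
P(\bR+F)-d_\xi(\beta_{n-2}+\beta_n)
\]
is $d_\xi$-closed, has form degree at most $n-3$, and all its terms have positive degree in $\xi$. Its top part is closed, so by Lemma \ref{poincare} it can be removed by subtracting a $d_\xi$-exact form with the same properties. Repeating this, we find $P(\bR+F)=d_\xi\beta$ with $\beta$ polynomial. In particular $P(F)=-i_\xi\beta_1$ vanishes at every zero of $\xi$. Any non-zero element of $\mathfrak{so}(\eta)$ occurs as $F$ at a zero of a Killing vector of flat space. Hence $P=0$, and Theorem \ref{thm1} is proved. \qed

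\section{Various extensions and examples}\label{three}

First, we determine the overlap between the first two terms of Eq.~(\ref{main}). For an admissible scalar $L$, put $\lambda=L\vol$. Under $\delta g_{\mu\nu}=h_{\mu\nu}$, with $V^\mu$ fixed, write
\be
\delta\lambda=h_{\mu\nu}E^{\mu\nu}\vol+d\Theta(h)\,, \label{EL}
\ee
where $E^{\mu\nu}$ is symmetric and $\Theta$ has admissible coefficients.

\begin{theorem}\label{thm2}
For an admissible scalar $L$ the following conditions, each imposed on all Killing pairs, are equivalent.
\begin{enumerate}
\item[(i)] $L\xi^\mu=\nabla_\nu Q^{\mu\nu}$ for a regular antisymmetric tensor $Q^{\mu\nu}$.
\item[(ii)] $E^{\mu\nu}=0$.
\item[(iii)] $L\vol=P_{[n]}+d\beta$ for some $P\in\cI$ and some admissible form $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) holds, then $i_\xi\lambda=d(P_{[n-2]}-i_\xi\beta)$, which is (i).

Assume (i). Near a point with $\xi\neq0$, take a hypersurface $\Sigma$ transverse to $\xi$ and a $\xi$-invariant $h$ whose support meets $\Sigma$ in a compact set. Since $Q$ is local, the integral $\int_\Sigma i_\xi\lambda$ does not change along $g+th$. Also $i_\xi d\Theta(h)=-di_\xi\Theta(h)$. Thus $\int_\Sigma h_{\mu\nu}E^{\mu\nu}i_\xi\vol=0$ for all such $h$, which gives (ii).

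Assume (ii). Eq.~(\ref{EL}) with $h=2g$ reads $\cW\lambda=d\Theta(2g)$. By Eq.~(\ref{invW}), $\lambda-\lambda^{(0)}$ is then the exterior derivative of an admissible form. Condition (ii) holds for each piece in Eq.~(\ref{split}), so we may assume that $\lambda\in\Omega^n_0$. For arbitrary $V$, covariance gives
\[
di_V\lambda=\Lie_V\lambda=\Phi_{\mu\nu}E^{\mu\nu}\vol+d\Theta(\Phi)\,.
\]
This is Eq.~(\ref{descent}) for $p=n-1$, with $a_0=i_V\lambda-\Theta(\Phi)$ and $a_1=\theta_{\mu\nu}E^{\mu\nu}\vol$. By (ii), Lemma \ref{var} applies at level one. The proof of Lemma \ref{poincare} therefore gives $i_\xi\lambda=d\alpha_{n-2}$ with $\alpha_{n-2}\in\Omega^{n-2}$. By Eq.~(\ref{complete}), $\lambda+\alpha_{n-2}+\cdots$ is $d_\xi$-closed, and Lemma \ref{equiv0} yields (iii).
\end{proof}

Theorem \ref{thm2} contains a converse to the residue formula of Bott \cite{Bott}. Suppose that $\int L\vol$ takes the same value for all $\partial_1$-invariant metrics on the torus, with $\xi=\partial_1$. Near a point with $\xi\neq0$ every Killing pair is isomorphic to a piece of one of these, so (ii) holds. Therefore $L\vol$ is an equivariant characteristic density plus a divergence.

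Second, Lemma \ref{equiv0} extends to all weights.

\begin{theorem}\label{thm3}
Let $\alpha$ be a sum of admissible forms with $d_\xi\alpha=0$ on all Killing pairs. Then $\alpha=P(\bR+F)+d_\xi\beta$ with $\beta$ regular and with a unique $P\in\cI$.
\end{theorem}

\begin{proof}
Lemma \ref{equiv0} covers $\alpha^{(0)}$. For the rest, form the operator $\tilde\alpha'(\sigma)$ as in Eq.~(\ref{prime}). Lemma \ref{division} gives $d_\xi\tilde\alpha'(\sigma)=K(\xi\sigma)$. We apply $d_\xi$ and use $d_\xi^2=-\Lie_\xi$ together with $\Lie_\xi\tilde\alpha'(\sigma)=\tilde\alpha'(\xi\sigma)$. The result is $\tilde\alpha'(\tau)=-d_\xi K(\tau)$ for $\tau=\xi\sigma$, and hence for all $\tau$. Taking $\tau=1$ gives $\alpha-\alpha^{(0)}=-d_\xi K(1)$. Finally, $P(F)$ equals the $0$-form part of $\alpha$ at the zeros of $\xi$, and this fixes $P$.
\end{proof}

Third, we consider the exceptional currents. For odd $n$, the form $P_{[n-1]}$ does not depend on the orientation, so $J_P$ is parity-odd. By uniqueness, $P=0$ for every current that is built without $\vol$. For $n=3$ the algebra $\cI$ is generated by $\operatorname{tr}F^2$, and the currents $J_P$ are spanned by
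\be
(b_\rho b^\rho)^j\,G^{\mu\nu}b_\nu\,,\qquad b^\mu=\epsilon^{\mu\nu\rho}\nabla_\nu\xi_\rho\,,\qquad j=0,1,2,\dots, \label{threeD}
\ee
where $G^{\mu\nu}$ is the Einstein tensor. No non-zero combination of them equals $L\xi^\mu+\nabla_\nu Q^{\mu\nu}$ with regular $L$ and $Q$. This obstruction disappears if one divides by $\xi^2$. Indeed, with $\xi^\flat=\xi_\mu dx^\mu$, any $d_\xi$-closed $\alpha$ equals $d_\xi[\xi^\flat\wedge(d_\xi\xi^\flat)^{-1}\wedge\alpha]$ where $\xi^2\neq0$.

Fourth, we recover the second-order current of \cite{PengZou}. Let $J$ be parity-even and of order at most two. Since $2\leq3n-4$, we can take $L$ and $Q$ admissible, and averaging over the two orientations makes them parity-even. At order one the only such potentials are
\[
Q^{\mu\nu}=f_1(\xi^2)\nabla^\mu\xi^\nu+f_2(\xi^2)\,\xi^{[\mu}\nabla^{\nu]}\xi^2\,.
\]
The divergence of the second term is an admissible multiple of $\xi^\mu$. Hence
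\be
J^\mu=L\xi^\mu+\nabla_\nu\big[f_1(\xi^2)\nabla^\mu\xi^\nu\big]\,. \label{second}
\ee
Expanding the last term reproduces the constraint $\lambda_3h_3'=-\lambda_2h_2/2$ found there, with the constant part of $f_1$ giving the usual Komar current.

Lastly, we show that ``regular'' cannot be replaced by ``admissible'' at all orders in Theorem \ref{thm1}. For $n\geq3$ take
\be
\alpha=R\;d(\Box R)\wedge d(\Box^2R)\wedge\cdots\wedge d(\Box^{n-1}R)\,. \label{exn}
\ee
This form is closed on every Killing pair, because $n$ covectors that annihilate $\xi\neq0$ are linearly dependent. Suppose that Eq.~(\ref{mainform}) holds with $L$ admissible. Take $g=e^{\varepsilon u}\eta$ and $\xi=t\partial_1$, where $u(x^2,\dots,x^n)$ has compact support. Subtract the same equation for $\varepsilon=0$ and integrate over $x^1=0$. The term $d\beta$ drops out. As $t\to0$, the term with $L$ tends to zero, and the last term tends to the integral of a Pontryagin form, which vanishes by the Chern--Weil transgression formula. Thus $\int\alpha=0$ for all $u$ and $\varepsilon$.

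On the other hand, $R=-(n-1)\varepsilon\Box u+O(\varepsilon^2)$. The term of order $\varepsilon^n$ in $\int\alpha$ therefore has, up to a non-zero constant, the symmetrized Fourier kernel
\[
\det(p_1,\dots,p_{n-1})\prod_{i=0}^{n-1}p_i^2\prod_{i<j}(p_i^2-p_j^2)\,,\qquad p_0+\dots+p_{n-1}=0\,.
\]
For $n\geq3$ no factor vanishes identically, which is a contradiction.

For $n=2$ there is an example that is linear in the Killing vector, namely
\be
J^\mu=R\,(\nabla^\mu\xi^\nu)\nabla_\nu\Box R\,. \label{ex2}
\ee
It is invariant and parallel to $\xi^\mu$, hence conserved. Take $ds^2=dr^2\pm\rho(r)^2dt^2$ and $\xi=\partial_t$, with $\rho=1$ outside a compact set. Using $R=-2\rho''/\rho$ and $\Box R=R''+\rho'R'/\rho$, one finds the flux
\[
-\int\rho'R\,(\Box R)'dr=\frac54\int\rho RR'^2dr+\int\frac{\rho'^2R'^2}{\rho}dr\,.
\]
If $L$ were admissible, rescaling $\xi$ and $r$ would show that this equals $\int\rho L_0\,dr$ for a polynomial scalar $L_0$ of order eight in the metric alone. After integrations by parts, such a scalar is a combination of $(\Box R)^2$, $R(\nabla R)^2$ and $R^4$. So we would have
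\[
\int\frac{\rho'^2R'^2}{\rho}dr=\int\rho\big[c_1(\Box R)^2+c_2RR'^2+c_3R^4\big]dr\,.
\]
Put $\rho=1+\varepsilon u$. The order $\varepsilon^2$ gives $c_1=0$. Now add to $u$ a term $\ell^{-5/2}\chi(r)\sin\ell r$, with $\chi$ supported where $u'\neq0$ and $u''>0$. As $\ell\to\infty$, both $\int u''u'''^2$ and $\int u'^2u'''^2$ diverge, while $\int u''^4$ stays bounded. The order $\varepsilon^3$ thus gives $c_2=0$, and the order $\varepsilon^4$ gives a contradiction.

\section{Conclusions and remarks}\label{four}

We have shown that every admissible conserved current of a Killing vector has the form (\ref{main}). In four dimensions it is always $L\xi^\mu+\nabla_\nu Q^{\mu\nu}$, with admissible $L$ and $Q$ up to eight derivatives. A search for improved Komar integrals in this range therefore needs no ansatz for the current: it is enough to list scalars and 2-forms. Theorem \ref{thm2} identifies the scalars whose charge reduces to a surface integral for every Killing pair.

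The classification concerns a single Killing vector and currents that are conserved without field equations. It does not cover currents that are conserved only on solutions of a given theory, nor those associated with the almost-Killing and conformal Killing vectors of \cite{Feng,PengZou}. We also do not claim that the bound $3n-4$ in Theorem \ref{thm1}(ii) is optimal. The examples (\ref{exn}) and (\ref{ex2}) show only that some bound is necessary.

\appendix

\section{Regular tensors and linear operators}\label{appA}

\begin{lemma}\label{smooth}
Sums, products, contractions and covariant derivatives of regular tensors are regular. On every Killing pair, a regular tensor has a unique smooth extension to the whole manifold.
\end{lemma}

\begin{proof}
For the derivative, differentiate Eq.~(\ref{reg}) and multiply by one more factor of $\xi$. Each term containing $\nabla\xi$ then also contains $s$ factors of $\xi$ times $T$, and so it is admissible. The other operations are immediate.

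Smoothness where $\xi\neq0$ is clear. In normal coordinates at a zero, $\xi$ is linear, with a non-zero matrix in $\mathfrak{so}(\eta)$. This matrix has rank at least two, so two components $y,z$ of $\xi$ can be used as coordinates. For each component $T_0$ of $T$, the functions $a=y^sT_0$ and $b=z^sT_0$ extend smoothly and satisfy $z^sa=y^sb$. Hence $a$ vanishes to order $s$ on $y=0$, first for $z\neq0$ and then everywhere by continuity. Thus $a/y^s$ is smooth. The extension is unique because the set $\xi\neq0$ is dense.
\end{proof}

The next lemma is the standard one on identically closed forms \cite{Wald}. We recall its proof in order to keep track of the coefficients.

\begin{lemma}\label{wald}
Let $\gamma(\sigma)$ be a $q$-form, $q<n$, given by a linear differential operator acting on a scalar $\sigma$. If $d\gamma(\sigma)=0$ for all $\sigma$, then $\gamma(\sigma)=d\beta(\sigma)$. The coefficients of $\beta$ are regular, or polynomial, when those of $\gamma$ are. In particular, an identically closed polynomial $q$-form of degree $k\geq1$ in unconstrained $(V,\theta)$ has a polynomial primitive.
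\end{lemma}

\begin{proof}
Let $a(p)$ be the principal symbol of $\gamma$, of degree $r$ in the covector $p$. Then $p\wedge a=0$. The operator $H=i_{\partial_\mu}\,\partial/\partial p_\mu$ satisfies
\[
H(p\wedge a)+p\wedge Ha=(r+n-q)\,a\,.
\]
So $a=p\wedge Ha/(r+n-q)$, and $a=0$ if $r=0$. Subtracting the exterior derivative of the covariant operator with symbol $Ha/(r+n-q)$ lowers the order of $\gamma$, and we conclude by induction. For the last assertion, apply this to $\frac{d}{dt}\gamma(g,e^{t\sigma}V,e^{t\sigma}\theta)|_{t=0}$, which equals $k\gamma$ for $\sigma=1$.
\end{proof}

\begin{lemma}\label{division}
Let $S$ be a linear differential operator with regular coefficients, acting on scalars. Suppose that on every Killing pair it annihilates all local solutions of $\xi\sigma=0$. Then $S(\sigma)=K(\xi\sigma)$ for an operator $K$ with regular coefficients.
\end{lemma}

\begin{proof}
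We use induction on the order $r$ of $S$. If $r=0$, the choice $\sigma=1$ gives $S=0$. Let $r\geq1$, and let $a(p)$ be the principal symbol at a point $x$ with $\xi\neq0$. If $\xi\cdot p=0$, there is an invariant function $u$ with $u(x)=0$ and $du(x)=p$. The choice $\sigma=u^r$ then gives $a(p)=0$. Hence $a(p)=(\xi\cdot p)\,b(p)$ for a unique polynomial $b$.

For a covector $q$ with $\xi\cdot q\neq0$, the symbol $a$ vanishes at $p-q\,(\xi\cdot p)/(\xi\cdot q)$. Taylor's formula turns this into
\be
(\xi\cdot q)^r\,b(p)=\sum_{j=1}^r\frac{(-1)^{j-1}}{j!}(\xi\cdot p)^{j-1}(\xi\cdot q)^{r-j}(q\cdot\partial_p)^ja(p)\,,
\ee
which then holds for all $q$. So $b$ is a regular tensor. Subtracting $b^{\mu_1\cdots\mu_{r-1}}\nabla_{\mu_1}\cdots\nabla_{\mu_{r-1}}(\xi\sigma)$ from $S(\sigma)$ lowers the order and preserves the hypothesis.
\end{proof}

\section{Algebraic properties of the Killing equation}\label{appB}

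In this appendix we prove Proposition \ref{koszul}. The Killing equation is an evolution equation for the metric where $V\neq0$, and it degenerates at $V=0$. We measure the effect of this degeneration by a standard tool of commutative algebra, the local cohomology at $V=0$.

\paragraph{Variables.}
Fix a point and coordinates in which $g=\eta$ at that point. By an invertible polynomial substitution, $V^\mu$ and the partial derivatives of $g$ and $V$ at the point can be replaced by three sets of independent variables:
\begin{enumerate}
\item[(1)] the Christoffel symbols and their derivatives, symmetrized in all lower indices;
\item[(2)] the independent Taylor coefficients of $g$ in normal coordinates, of order $r\geq2$ and excess $r$;
\item[(3)] the symmetrized covariant derivatives of $V$, of order $r\geq0$ and excess $r-1$.
\end{enumerate}
Let $\cK$ be the free graded-commutative algebra on the variables (2), (3) and the symmetrized covariant derivatives of $\theta$. The $r$-th derivative of $\theta$ has order $r+1$ and excess $r$. The only generators of negative excess are the $n$ components $V^\mu$.

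By Weyl's theorem on orthogonal invariants, the polynomial tensors of a given type are exactly the $SO(\eta)$-invariant elements of $\cK$ tensored with the corresponding tensor space; see \cite{ABP,Epstein,BBH2} for these standard facts. Finite-dimensional tensor representations of $SO(\eta)$ are completely reducible, so taking invariants commutes with taking homology. We can therefore work with components. Below, $H_i$ denotes the homology of $\kappa$ at level $i$.

\paragraph{The region $V\neq0$.}
For a non-empty set $I\subset\{1,\dots,n\}$, let $\cK_I$ be $\cK$ with the components $V^\mu$, $\mu\in I$, inverted. We claim that
\begin{quote}
$(*)$\quad $H_i(\cK_I)=0$ for $i\geq1$, and an element of $H_0(\cK_I)$ that vanishes on all Killing pairs, wherever it is defined, is zero.
\end{quote}
Assume $1\in I$. Adjoining the variables (1), on which $\kappa$ vanishes, only tensors the homology with a polynomial ring. We may then return to partial derivatives, with $\kappa\,\partial_A\theta=\partial_A\Phi$ for each multi-index $A$. We have
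\be
\partial_A\Phi_{\mu\nu}=V^1\partial_1\partial_Ag_{\mu\nu}+\sum_{\rho\neq1}V^\rho\partial_\rho\partial_Ag_{\mu\nu}+\cdots,
\ee
where the omitted terms contain at most $|A|$ derivatives of $g$. Order the derivatives of $g$ first by their total order and then by the number of indices equal to $1$. The substitution of $\partial_A\Phi$ for $\partial_1\partial_Ag$ is then triangular and invertible.

In the new variables, $\kappa$ maps the odd generators bijectively onto a subset of the even ones. The homology therefore lies at level zero. It is the algebra generated by the remaining variables, namely $V$, the inverted components, the derivatives of $V$, and the derivatives of $g$ tangent to $x^1=0$. Any finite number of these can be prescribed freely on a Killing pair: choose $V$, choose $g$ along $x^1=0$, and transport $g$ by the flow of $V$. This proves $(*)$.

\paragraph{The locus $V=0$.}
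Put $C^q=\bigoplus_{|I|=q}\cK_I$. Since $\cK$ is free over $\mathbb R[V^1,\dots,V^n]$, the \v{C}ech sequence
\be
0\to\cK\to C^1\to\cdots\to C^n\to\cT\to0 \label{cech}
\ee
is exact. Here the cokernel $\cT$ has a basis consisting of $(V^1)^{-a_1}\cdots(V^n)^{-a_n}$, with all $a_\mu\geq1$, times monomials in the other generators. This is the usual computation of the cohomology of projective space \cite[Theorem III.5.1]{Hartshorne}. All the maps commute with $\kappa$ and preserve order and excess.

We next show that
\be
H_i(\cT)=0\quad\text{in excess }e<n+2i\,,\text{ and also in order }m<3i\,. \label{vanish}
\ee
Because of $2\nabla_\mu V_\nu=\Phi_{\mu\nu}+\Psi_{\mu\nu}$ and
\[
\nabla_\mu\nabla_\nu V_\rho=\tfrac12\big(\nabla_\mu\Phi_{\nu\rho}+\nabla_\nu\Phi_{\mu\rho}-\nabla_\rho\Phi_{\mu\nu}\big)+R_{\rho\nu\mu\sigma}V^\sigma\,,
\]
the components of $\Psi$, $\Phi$ and $\nabla\Phi$ can replace the first and second derivatives of $V$ as generators. The pairs $(\theta,\Phi)$ and $(\nabla\theta,\nabla\Phi)$ form the Koszul complex of a set of polynomial variables. Setting them to zero thus leaves the homology of $\cT$ unchanged. Every remaining odd generator has excess at least $2$ and order at least $3$. The negative powers of $V$ contribute an excess of at least $n$ and order zero. All the other generators have non-negative excess and order. This proves (\ref{vanish}).

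\paragraph{Conclusion of the proof.}
Break (\ref{cech}) into short exact sequences $0\to Z^q\to C^q\to Z^{q+1}\to0$, for $1\leq q\leq n$, with $Z^1=\cK$ and $Z^{n+1}=\cT$. By $(*)$, their long exact sequences give
\[
H_i(Z^q)\cong H_{i+1}(Z^{q+1})\quad(i\geq1)\,,\qquad
\ker\big[H_0(Z^q)\to H_0(C^q)\big]\cong H_1(Z^{q+1})\,.
\]
Iterating, we obtain
\begin{align}
H_i(\cK)&\cong H_{i+n}(\cT)\qquad(i\geq1)\,,\label{B1}\\
\ker\big[H_0(\cK)\to H_0(C^1)\big]&\cong H_n(\cT)\,,\label{B2}\\
\ker\big[H_0(Z^2)\to H_0(C^2)\big]&\cong H_{n-1}(\cT)\,.\label{B3}
\end{align}
Part (a) follows from (\ref{B1}) and (\ref{vanish}). A tensor that vanishes on all Killing pairs lies in the kernel (\ref{B2}) by $(*)$, which gives part (b).

For part (c), the quotients $A^{\mu\cdots\mu}/(V^\mu)^s$ formed from Eq.~(\ref{reg}) define an element of $H_0(C^1)$. They all equal $T$ on Killing pairs, so by $(*)$ the image of this element in $H_0(C^2)$ is zero. In excess less than $3n-2$, its image in $H_0(Z^2)$ is then zero by (\ref{B3}) and (\ref{vanish}). It therefore comes from $H_0(\cK)$. By (\ref{B2}) the preimage is unique. It is thus $SO(\eta)$-invariant, and it is represented by a polynomial tensor.

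For part (d), let $\mathcal S$ be the ring of restrictions of smooth functions on $\mathbb R$ to the range of the quadratic form $N=\eta_{\mu\nu}V^\mu V^\nu$. It is torsion-free, and hence flat, over $\mathbb R[N]$. Tensoring with $\mathcal S$ over $\mathbb R[N]$ therefore preserves the exact sequences above, the first half of $(*)$, and the statement on the order in (\ref{vanish}). The second half of $(*)$ also survives. Indeed, the homogeneous harmonic polynomials provide a basis of $\mathbb R[V^1,\dots,V^n]$ over $\mathbb R[N]$, and this basis stays linearly independent on every non-empty quadric $N=\mathrm{const}\neq0$. So an element of $\mathcal S\otimes_{\mathbb R[N]}\mathbb R[V^1,\dots,V^n]$ that vanishes as a function is zero. The argument for (c) now applies in order $m<3(n-1)$ and proves (d). \qed

\section{Summary of the results}\label{appC}

Table \ref{tab} lists the general admissible solution of each condition, imposed on all Killing pairs.

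\begin{table}[ht]
\centering
\caption{Conserved currents and closed forms for a Killing vector}\label{tab}
\vspace{8pt}
\begin{tabular}{lll}
\hline\hline
Condition & General solution & Reference\\
\hline
$\nabla_\mu J^\mu=0$, $n$ even or $J$ parity-even & $L\xi^\mu+\nabla_\nu Q^{\mu\nu}$ & Theorem \ref{thm1}\\
$\nabla_\mu J^\mu=0$, $n$ odd & $L\xi^\mu+\nabla_\nu Q^{\mu\nu}+J_P^\mu$ & Theorem \ref{thm1}\\
$d\alpha=0$, form degree at most $n-2$ & $P(\bR)+d\beta$ & Theorem \ref{thm1}(iii)\\
$L\xi^\mu=\nabla_\nu Q^{\mu\nu}$ & $L\vol=P_{[n]}+d\beta$ & Theorem \ref{thm2}\\
$d_\xi\alpha=0$ & $P(\bR+F)+d_\xi\beta$ & Theorem \ref{thm3}\\
\hline
\end{tabular}
\end{table}

\end{document}
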